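\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Coprime matchings and the Jacobsthal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(n)$ be the least integer such that any two intervals in
$[n]=\{1,2,\dots,n\}$ of the same even length at least $f(n)$ can be
matched with corresponding numbers coprime. Let $G(x)$ be the maximum of
the Jacobsthal function on $[1,x]$. We show that
$G(n)-1\le f(n)\le G(n^{1+o(1)})$, and we confirm two predictions of
Pomerance about intervals of odd length. We also show that two intervals
in $[n]$ of the same length at least $\log n$ can always be matched with
all but $O(\log^*n)$ pairs coprime. For a range of shorter lengths we
find the order of magnitude of the number of exceptional pairs needed.
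\end{abstract}

\maketitle

\section{Introduction}

A \emph{coprime matching} of two intervals $I,J$ of positive integers is
a bijection $\pi\colon I\to J$ with $\gcd(i,\pi(i))=1$ for every
$i\in I$. Pomerance and Selfridge \cite{PS} proved Newman's conjecture
that there is one whenever $I$ begins at $1$ and $J$ has the same length.
General intervals arose in the work of Bohman and Peng \cite{BP} on the
lonely runner conjecture. They defined $f(n)$ as the least integer such
that any two intervals in $[n]=\{1,2,\dots,n\}$ of the same even length
$\ell\ge f(n)$ have a coprime matching, and they proved that
$f(n)\le\exp(O((\log\log n)^2))$. Pomerance \cite{P1} lowered this to
$f(n)\ll(\log n)^2$.

As noted in \cite{P1}, a lower bound comes from the Jacobsthal function.
Let $g(k)$ be the least $g$ such that any $g$ consecutive integers
include one coprime to $k$, and put $G(x)=\max_{k\le x}g(k)$. At lengths
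below $G(n)$, a single member of $I$ may have no possible partner in $J$.
Writing $\log_j$ for the $j$-fold iterated logarithm, we have
\begin{equation}\label{eq:known}
\frac{\log x\,\log_2x\,\log_4x}{\log_3x}\ll G(x)\ll(\log x)^2,
\end{equation}
by Ford, Green, Konyagin, Maynard, and Tao \cite{FGKMT} and by Iwaniec
\cite{I}. The upper bounds for $f(n)$ in \cite{BP,P1} start from the fact
that, at the lengths considered there, every member of $I$ has many
possible partners. This leaves open whether a larger set of members of
$I$ can block a matching at lengths far above $G(n)$.

We show that the Jacobsthal obstruction is essentially the only one.
Let $\log^*n$ be the number of times the logarithm must be applied to $n$
to reach a value at most $1$. We prove that for an absolute constant $C$
and all large $n$,
\[
G(n)-1\le f(n)\le G\big(n(\log n)^{C\log^*n}\big).
\]
Thus the problem of Bohman and Peng is equivalent to that of Jacobsthal.
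We do not determine the order of $G$ itself, but any improvement of
either bound in \eqref{eq:known} passes to $f$.

We also treat odd lengths when the two intervals begin with numbers of
the same parity, a case left open in \cite{P1}. It was predicted there
that a coprime matching exists if both begin with odd numbers, and that
otherwise a single pair with greatest common divisor $2$ is the only
exception needed. Theorem~\ref{thm:match} proves both statements.

If a few exceptional pairs are allowed, the Jacobsthal function drops out
and much shorter intervals can be handled. Let $D(n,\ell)$ be the least
$D$ such that any two intervals in $[n]$ of length $\ell$ have a
bijection in which at most $D$ pairs are not coprime. We show that
$D(n,\ell)\ll\log^*n$ for all $\ell\ge\log n$. For
$\ell=\lambda\log n/\log_2n$ we show that
\[
D(n,\ell)\asymp\frac{\log_3n}{\log\lambda}
\quad\text{when}\quad
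(\log_3n)^4\le\lambda\le(\log_2n)^{1/\log^*n}.
\]

The reason is that distinct members of a short interval have few prime
factors in common. So only a few of them can own a substantial share of
any given range of primes, and one that owns no such share can be handled
by a sieve. Averaging the sums $\sum_{p\mid s}1/p$ over distinct integers
$s$, together with the fundamental lemma of the sieve and a partition of
the primes by the size of $\log\log p$, is used in \cite[Section 5]{P2}
to count anti-coprime permutations. Our reduction to progressions of
difference $2$ is from \cite{BP}, and our treatment of large sets is from
\cite{P1}. The new step is the treatment of small sets.

For recent work on coprime matchings in which one of the intervals is
replaced by a set of divisors, see \cite{AB} and \cite{MP}.

\section{A member with many partners}

Following \cite{BP}, we call two integers \emph{$2$-coprime} if no odd
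prime divides both. Given $m$, a \emph{block} is an arithmetic
progression of positive integers with common difference $2$ and with $m$
or $m+1$ terms. The letter $p$ denotes a prime, prime factors are counted
without multiplicity, and implied constants are absolute.

We use two standard sieve estimates; see \cite[Theorems 2.2 and 2.5]{HR}.
Let $x\ge1$, and consider an arithmetic progression with between $x-1$
and $x+1$ terms. Let $\mathcal P$ be a set of primes not dividing its
common difference, let $V=\prod_{p\in\mathcal P}(1-1/p)$, and let $Z$ be
the number of terms with no prime factor in $\mathcal P$. Then
\begin{equation}\label{eq:upper}
Z\ll xV\quad\text{if }\mathcal P\subset[1,x],
\end{equation}
and there is an absolute constant $\eta_0>0$ such that
\begin{equation}\label{eq:lower}
Z\ge\tfrac12xV\quad\text{if $x$ is large and }
\mathcal P\subset[1,x^{\eta_0}].
\end{equation}

\begin{proposition}\label{prop}
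There is an absolute constant $C_1$ such that the following holds for all
large $m$. Let $L=\log_2m$, let $L^3\le\mu\le(\log m)^{1/4}$, and put
\[
t=\Big\lceil C_1\log^*m+\frac{8L}{\log\mu}\Big\rceil.
\]
Let $A,B$ be blocks, and suppose that each member of $A$ has at most
$m/\mu$ prime factors. If $S\subset A$ and $t\le\#S\le m/2+1$, then some
member of $S$ is $2$-coprime to more than $\#S$ members of $B$.
\end{proposition}

\begin{proof}
We may assume that $B$ has exactly $m$ terms. For $s\in A$ write
\[
\sigma_s(x)=\sum_{\substack{p\mid s\\x<p\le m}}\frac1p,\qquad
V_s(x)=\prod_{\substack{p\mid s\\2<p\le x}}\Big(1-\frac1p\Big).
\]
A prime larger than $m$ divides at most one member of $B$. So for any
$s\in A$, the prime factors of $s$ above $m$ account for at most $m/\mu$
members of $B$.

\medskip
\noindent\emph{Small sets.} Suppose first that $t\le\#S\le m/\mu$. Fix
$S_0\subset S$ with $\#S_0=t$, and note that $t\le L$ for large $m$. Let
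$y=(\log m)^2$. A prime dividing two members of $S_0$ divides their
difference, which is at most $2m$. Hence there are at most $t^2\log m$
such primes above $y$. By Mertens' theorem we have, uniformly for
$y\le x\le m$,
\begin{equation}\label{eq:share}
\sum_{s\in S_0}\sigma_s(x)
\le\sum_{x<p\le m}\frac1p+\frac{t^3\log m}{y}
=\log\frac{\log m}{\log x}+o(1).
\end{equation}

Let $\eta\le\eta_0$ be a small positive absolute constant, to be chosen
below, and define
\[
u_0=\eta,\qquad u_{i+1}=\exp\big(-u_i^{-1/4}\big).
\]
For $\eta$ small we have $u_{i+1}\le u_i/16$, and the numbers
$v_i=u_i^{-1/4}$ satisfy $v_{i+1}=e^{v_i/4}$ and so
$v_{i+2}\ge e^{v_i}$. Thus, if $h$ is the last index with
$m^{u_h}\ge y$, then $h\ll\log^*m$.

We claim that some $s\in S_0$ satisfies all of
\begin{align}
\sigma_s(y)&\le 2L/t,\label{eq:c1}\\
\sigma_s(m^\eta)&\le\eta,\label{eq:c2}\\
\sigma_s(m^{u_i})&\le\tfrac12\log(1/u_i)\qquad(0\le i\le h).\label{eq:c3}
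\end{align}
Indeed, by \eqref{eq:share}, condition \eqref{eq:c1} fails for at most
$t/2$ members of $S_0$, condition \eqref{eq:c2} fails for at most
$2\eta^{-1}\log(1/\eta)$ of them, and for each $i$, condition
\eqref{eq:c3} fails for at most two. The total is less than $t$ if $C_1$
is large enough in terms of $\eta$. Fix such an $s$, and put $z=m^\eta$.

Call a member of $B$ a \emph{survivor} if it has no odd prime factor
$p\le z$ in common with $s$. By \eqref{eq:lower} there are at least
$\frac12mV_s(z)$ survivors. For a prime $p\mid s$ with $z<p\le m$, the
multiples of $p$ in $B$ form a progression with common difference $2p$.
So by \eqref{eq:upper} the number of survivors divisible by $p$ is
\begin{equation}\label{eq:onep}
\ll\frac mp\,V_s\big(\min\{z,m/p\}\big).
\end{equation}
By \eqref{eq:c2}, the sum of \eqref{eq:onep} over those $p$ with
$m/p\ge z$ is $O(\eta\,mV_s(z))$.

We divide the remaining primes up to $m$ into bands. For $0\le i<h$, let
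$\mathcal B_i$ be the set of primes with $m^{u_{i+1}}\le m/p<m^{u_i}$,
and let $\mathcal B_h$ be the set of primes with $1\le m/p<m^{u_h}$. Let
$p\in\mathcal B_i$. The ratio $V_s(m/p)/V_s(z)$ is a product over prime
factors of $s$ in $(m/p,z]$. We use Mertens' theorem for those up to
$m^{u_i}$ and \eqref{eq:c3} for the others, getting
\begin{equation}\label{eq:ratio}
\frac{V_s(m/p)}{V_s(z)}
\ll\frac{u_i\log m}{\log(2m/p)}\exp\big(\sigma_s(m^{u_i})\big)
\le u_i^{1/2}\,\frac{\log m}{\log(2m/p)}.
\end{equation}

For an integer $a$ with $0\le a\le\eta\log m$, Chebyshev's bound shows
that the primes with $e^a\le m/p<e^{a+1}$ have reciprocal sum
$O(1/\log m)$. They therefore contribute $O(1/(a+1))$ to the sum
\[
\Sigma_i=\sum_{p\in\mathcal B_i}\frac{\log m}{p\log(2m/p)}.
\]
For $i<h$ only the values $a>u_{i+1}\log m-1$ occur, so
$\Sigma_i\ll\log(1/u_{i+1})$. For $i=h$ we have $\Sigma_h\ll L$, and
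$L\ll\log(1/u_{h+1})$ because $u_{h+1}<\log y/\log m$. Thus
$\Sigma_i\ll u_i^{-1/4}$ in every case. By \eqref{eq:onep} and
\eqref{eq:ratio}, the number of survivors that share with $s$ a prime in
$(z,m]$ is
\[
\ll mV_s(z)\Big(\eta+\sum_{i=0}^hu_i^{1/4}\Big)\ll\eta^{1/4}\,mV_s(z).
\]
The implied constant does not depend on $\eta$, and we choose $\eta$ so
that this count is at most $\frac14mV_s(z)$.

Hence $s$ is $2$-coprime to at least $\frac14mV_s(z)-m/\mu$ members of
$B$. By Mertens' theorem, \eqref{eq:c1}, and the definition of $t$,
\[
V_s(z)\gg\frac{e^{-\sigma_s(y)}}{\log y}
\ge\frac{\mu^{-1/4}}{2L}\ge\frac12\,\mu^{-7/12}.
\]
Since $\mu\to\infty$ with $m$, the number of members of $B$ that are
$2$-coprime to $s$ exceeds $m/\mu\ge\#S$.

\medskip
\noindent\emph{Large sets.} Now suppose that $m/\mu<\#S\le m/2+1$. We
argue as in \cite{P1}. Write $\#S=m/r$, so that $1.99\le r<\mu$, and let
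$w=\log m$. We have
\[
\sum_{s\in A}\sigma_s(w)
\le\sum_{w<p\le m}\frac1p\Big(\frac{m+1}p+1\Big)\ll\frac mw.
\]
So $\sigma_s(w)>w^{-1/2}$ for only $O(mw^{-1/2})$ members of $A$, and
this is $o(\#S)$ as $r<w^{1/4}$. Next, with $P$ the product of the odd
primes up to $w$,
\begin{align*}
\sum_{s\in A}\frac1{V_s(w)}
&=\sum_{d\mid P}\frac{\#\{s\in A:d\mid s\}}{\varphi(d)}\\
&\le\#A\prod_{p>2}\Big(1+\frac1{p(p-1)}\Big)+O(L).
\end{align*}
The infinite product equals $\frac23\zeta(2)\zeta(3)/\zeta(6)<1.296$. So
the nonnegative numbers $1/V_s(w)-1$ have sum at most $0.3m$, and the
number of $s\in A$ with $1/V_s(w)>0.9r$ is at most
\[
\frac{0.3m}{0.9r-1}=\frac{0.3r}{0.9r-1}\,\#S\le0.8\,\#S.
\]

It follows that some $s\in S$ has both $V_s(w)\ge1/(0.9r)$ and
$\sigma_s(w)\le w^{-1/2}$. Using inclusion--exclusion for the primes up
to $w$, the number of members of $B$ that are $2$-coprime to $s$ is at
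least
\[
mV_s(w)-2^w-2m\sigma_s(w)-m/\mu.
\]
Since $V_s(w)\gg1/L$ and $\mu\ge L^3$, this is $(1-o(1))mV_s(w)$, which
exceeds $m/r=\#S$.
\end{proof}

\section{An upper bound for $D(n,\ell)$}

\begin{theorem}\label{thm:upper}
Let $n$ be large, and let $\ell=\lambda\log n/\log_2n$ be an integer with
$\ell\le n$ and $\lambda\ge(\log_3n)^4$. Then
\[
D(n,\ell)\ll\log^*n+\frac{\log_3n}{\log\lambda}.
\]
In particular, $D(n,\ell)\ll\log^*n$ for $\ell\ge\log n$.
\end{theorem}

\begin{proof}
Let
\begin{equation}\label{eq:par}
m=\lfloor\ell/2\rfloor,\qquad
\mu=\min\{\lambda/5,\ (\log m)^{1/4}\},
\end{equation}
and let $L,t$ be as in Proposition~\ref{prop}. Every member of $[n]$ has
at most $2\log n/\log_2n\le m/\mu$ prime factors. If $\ell>(\log n)^2$,
then $\lambda>\ell^{1/2}$, so $\mu=(\log m)^{1/4}$ and $L/\log\mu=4$.
Otherwise $L\le\log_3n+1$. In both cases $\mu\ge L^3$, so that the
proposition applies to all blocks in $[n]$, and
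\begin{equation}\label{eq:t}
t\ll\log^*n+\frac{\log_3n}{\log\lambda}.
\end{equation}

Let $A,B\subset[n]$ be blocks with $m$ terms each. We claim that all but
fewer than $t$ members of $A$ can be matched to distinct $2$-coprime
members of $B$. If not, the defect form of Hall's theorem gives
$S\subset A$ and $T\subset B$ with $\#S+\#T\ge m+t$ and with no
$2$-coprime pair between them. By symmetry we may assume that
$\#S\le\#T$. Note that $\#S\ge t$. If $\#S>\lceil m/2\rceil$, replace $S$
by a subset of size $\lceil m/2\rceil$. We then have
$t\le\#S\le m/2+1$ and $\#(B\setminus T)\le\#S$, contrary to
Proposition~\ref{prop}. This proves the claim.

Now let $I,J\subset[n]$ be intervals of length $\ell$. If $\ell$ is odd,
pair their last members and remove them. Apply the claim to the even
members of $I$ and the odd members of $J$, and again to the odd members
of $I$ and the even members of $J$. Numbers of opposite parity that are
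$2$-coprime are coprime. Pairing the unmatched numbers arbitrarily, we
get $D(n,\ell)\le2t$, and the theorem follows from \eqref{eq:t}.
\end{proof}

\begin{remark}
For fixed $\epsilon\in(0,1/2]$ and $\ell\ge(\log n)^{1+\epsilon}$, the
same proof bounds $D(n,\ell)$ in terms of $\epsilon$ alone. In this range
$\mu=(\log m)^{1/4}$, and each $s\le n$ has at most $m^{1-\epsilon/2}$
prime factors. Those with $m/p<m^{\epsilon/4}$ divide at most
$2m^{1-\epsilon/4}$ members of $B$ altogether, which is negligible. So
\eqref{eq:c3} is needed only for the boundedly many $i$ with
$u_i>\epsilon/4$, and $t$ may be taken bounded. We do not know whether
the term $\log^*n$ can be replaced by a constant in general.
\end{remark}

\section{A lower bound for $D(n,\ell)$}

The second term in Theorem~\ref{thm:upper} cannot be reduced. To see this
we run several copies of the usual greedy construction for the Jacobsthal
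function (compare \cite{E}) on disjoint sets of primes.

\begin{theorem}\label{thm:lower}
Under the hypotheses of Theorem~\ref{thm:upper},
\[
D(n,\ell)\ge\Big\lfloor\frac{\log_3n}{2\log\lambda}\Big\rfloor.
\]
\end{theorem}

\begin{proof}
Let $k$ denote the right side. We may assume that $k\ge1$. Then
$\lambda\le(\log_2n)^{1/2}$, so $\ell\le\log n$ and
$\log\ell\sim\log_2n$. Also $k\le\log_3n\le\lambda^{1/4}$.

Distribute the primes up to $\ell^{1/2}$ among sets
$\mathcal P_1,\dots,\mathcal P_k$, always adding the next prime to a set
whose reciprocal sum is currently smallest. The final sums differ by at
most $1/2$, so each is at least
\[
\frac{\log_3n}k-O(1)\ge2\log\lambda-O(1).
\]
For each $i$ we cover $[\ell]$ with residue classes as follows. For each
$p\in\mathcal P_i$ in turn, choose a class $c_p\pmod p$ containing a
proportion at least $1/p$ of the numbers not yet covered. The number of
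members of $[\ell]$ left over is at most
\[
\ell\prod_{p\in\mathcal P_i}\Big(1-\frac1p\Big)\ll\frac\ell{\lambda^2}.
\]
Cover each of these with a class $c_p\pmod p$ for a new prime
$p\in(\ell,\ell^2]$, and add that prime to $\mathcal P_i$. Only
$O(k\ell/\lambda^2)=o(\ell)$ new primes are needed in all, so we can keep
the sets $\mathcal P_i$ disjoint.

If $Q$ is the product of all the primes used, then
\[
\log Q\ll\ell^{1/2}+\frac{k\ell\log\ell}{\lambda^2}
\ll\ell^{1/2}+\lambda^{-3/4}\log n=o(\log n).
\]
By the Chinese remainder theorem there are integers $a,b\in[0,Q)$ with
\[
a\equiv-i\pmod p,\qquad b\equiv-c_p\pmod p
\]
for all $i\le k$ and $p\in\mathcal P_i$. The intervals $(a,a+\ell]$ and
$(b,b+\ell]$ lie in $[n]$, and each of $a+1,\dots,a+k$ has a prime factor
in common with every member of the second interval. So every bijection
between them has at least $k$ pairs that are not coprime.
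\end{proof}

When $\lambda\le(\log_2n)^{1/\log^*n}$ we have
$\log_3n/\log\lambda\ge\log^*n$. So Theorems \ref{thm:upper} and
\ref{thm:lower} give the order of magnitude stated in the introduction.

\section{Comparing $f(n)$ and $G(n)$}

\begin{theorem}\label{thm:match}
There is an absolute constant $C>0$ such that the following holds for all
large $n$. Let $I,J\subset[n]$ be intervals of the same length
\[
\ell\ge G\big(n(\log n)^{C\log^*n}\big).
\]
If $\ell$ is odd and both intervals begin with even numbers, there is a
bijection between them in which one pair has greatest common divisor $2$
and all other pairs are coprime. In every other case, $I$ and $J$ have a
coprime matching.
\end{theorem}

\begin{proof}
The product of the primes up to $\frac23\log n$ is at most $n$, and it
has a prime factor in common with every integer in $[2,\frac23\log n]$.
So $\ell\ge G(n)\ge\frac12\log n$. Thus
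$\lambda=\ell\log_2n/\log n$ is at least $\frac12\log_2n$. We take
$m,\mu$ as in \eqref{eq:par}. Then Proposition~\ref{prop} applies to all
blocks in $[n]$, and $t\ll\log^*n$ by \eqref{eq:t}. The implied constant
here does not depend on $C$, so we may choose $C$ with
\[
2(2\log n)^t\le(\log n)^{C\log^*n}.
\]

We first show that every $s\in[n]$ is $2$-coprime to more than $t$
members of any block $B$. Suppose instead that the members of $B$ that
are $2$-coprime to $s$ are $b_1,\dots,b_k$, where $0\le k\le t$. Since
$s$ has at most $(1+o(1))\log n/\log_2n$ prime factors, there are
distinct odd primes $p_1,\dots,p_k\le2\log n$ not dividing $s$. By the
Chinese remainder theorem there is an integer $c$, divisible by every odd
prime factor of $s$, such that the members of $B+c$ are odd and
$p_i\mid b_i+c$ for each $i$. Let $s'=2sp_1\cdots p_k$. No member of
$B+c$ is coprime to $s'$, and neither is any even number. This gives at
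least $2m+1$ consecutive integers not coprime to $s'$, so
$g(s')\ge2m+2>\ell$. But $s'\le n(\log n)^{C\log^*n}$, contrary to the
hypothesis on $\ell$.

Combining this with Proposition~\ref{prop}, we see that for any blocks
$A,B\subset[n]$, every nonempty $S\subset A$ with $\#S\le m/2+1$ has a
member that is $2$-coprime to more than $\#S$ members of $B$.

Now let $A'\subset A$ and $B'\subset B$ have the same size, each being
obtained from its block by deleting at most one member. We claim that
there is a bijection from $A'$ to $B'$ with corresponding numbers
$2$-coprime. Otherwise Hall's theorem gives nonempty sets $S\subset A'$
and $T\subset B'$, with no $2$-coprime pair between them, such that
$\#S+\#T=\#A'+1$. By symmetry we may assume that $\#S\le\#T$, and so
$\#S\le m/2+1$. Then
\[
\#(B\setminus T)\le\#B'+1-\#T=\#S,
\]
which contradicts the previous paragraph.

The even members and the odd members of $I$ and of $J$ form four blocks.
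If $\ell$ is even, or if $I$ and $J$ begin with numbers of opposite
parity, then the even block of each interval has the same size as the odd
block of the other. Two applications of the claim give a coprime
matching.

Suppose then that $\ell$ is odd and that $I$ and $J$ begin with numbers
of the same parity. Let $A\subset I$ and $B\subset J$ be the blocks of
that parity, each of which has $m+1$ terms. Choose $a\in A$ with
$4\nmid a$, and choose $b\in B$ that is $2$-coprime to $a$. Then
$\gcd(a,b)$ is $1$ if these blocks are odd and $2$ if they are even. Pair
$a$ with $b$. By the claim we can match $A\setminus\{a\}$ with
$J\setminus B$, and $I\setminus A$ with $B\setminus\{b\}$, in $2$-coprime
pairs. These pairs have opposite parity and so are coprime.
\end{proof}

By \eqref{eq:known}, the hypothesis of Theorem~\ref{thm:match} holds once
$\ell$ exceeds a suitable constant times $(\log n)^2$. This is the range
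in which the predictions for odd lengths were made in \cite{P1}.

\begin{corollary}\label{cor}
With $C$ as in Theorem~\ref{thm:match}, for all large $n$ we have
\[
G(n)-1\le f(n)\le G\big(n(\log n)^{C\log^*n}\big).
\]
\end{corollary}

\begin{proof}
The upper bound is the even case of Theorem~\ref{thm:match}. For the
lower bound, choose $k\le n$ with $g(k)=G(n)$. There are $G(n)-1$
consecutive integers none of which is coprime to $k$. Since none is
$1\pmod k$, we may translate them by a multiple of $k$ into $[2,k]$. Let
$\ell$ be whichever of $G(n)-1$ and $G(n)-2$ is even. Take for $J$ any
$\ell$ consecutive members of this run, and for $I$ an interval in $[n]$
of length $\ell$ that contains $k$. These intervals have no coprime
matching, so $f(n)>\ell\ge G(n)-2$.
\end{proof}

The two arguments of $G$ in Corollary~\ref{cor} have asymptotically equal
logarithms. So, for example, if one of $f(n)$ and $G(n)$ is asymptotic to
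$c(\log n)^\alpha(\log_2n)^\beta$ for constants $c,\alpha,\beta$, then so
is the other.

\begin{thebibliography}{99}

\bibitem{AB}
M. A. Alekseyev and B. Beyer de Ryke, Coprime matchings of divisor sets,
arXiv:2610.37512.

\bibitem{BP}
T. Bohman and F. Peng, Coprime mappings and lonely runners,
Mathematika {\bf68} (2022), 784--804.

\bibitem{E}
P. Erd\H os, On the integers relatively prime to $n$ and on a
number-theoretic function considered by Jacobsthal,
Math. Scand. {\bf10} (1962), 163--170.

\bibitem{FGKMT}
K. Ford, B. Green, S. Konyagin, J. Maynard, and T. Tao, Long gaps between
primes, J. Amer. Math. Soc. {\bf31} (2018), 65--105.

\bibitem{HR}
H. Halberstam and H.-E. Richert, Sieve Methods, Academic Press, London,
1974.

\bibitem{I}
H. Iwaniec, On the problem of Jacobsthal,
Demonstratio Math. {\bf11} (1978), 225--231.

\bibitem{MP}
N. McNew and C. Pomerance, Matchable numbers, arXiv:2604.05304.

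\bibitem{P1}
C. Pomerance, Coprime matchings, Integers {\bf22} (2022), \#A2, 9 pp.

\bibitem{P2}
C. Pomerance, Permutations with arithmetic constraints, arXiv preprint,
2022.

\bibitem{PS}
C. Pomerance and J. L. Selfridge, Proof of D. J. Newman's coprime mapping
conjecture, Mathematika {\bf27} (1980), 69--83.

\end{thebibliography}
\end{document}
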